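\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GQ}{\operatorname{GQ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On highly regular graphs with four fixed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pech proved that $3$-isoregular point graphs of partial quadrangles are $(3,7)$-regular. We show that their subgraph counts up to order $7$ remain constant when four vertices are fixed instead of three, unless these vertices induce $4K_1$, $K_2+2K_1$, or $2K_2$. In the last two cases the counts depend only on whether the four vertices have a common neighbor.

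We also prove the converse: the only other primitive strongly regular graphs with this degree of regularity are the Schl\"afli graph and the McLaughlin graph. The proof shows that every $(4,6)$-regular graph is $4$-homogeneous, which answers a question of Pech.
\end{abstract}

\maketitle

\section{Introduction}
A graph is $(m,n)$-regular if the number of ways to extend at most $m$ fixed vertices to a given induced subgraph of order at most $n$ depends only on the adjacencies among the fixed vertices. This notion was introduced by Ch.~Pech in \cite{Pec21}. The $(2,3)$-regular graphs are the strongly regular graphs (srgs), the $(m,m+1)$-regular graphs are the $m$-isoregular graphs, and $(2,t)$-regularity is the $t$-vertex condition of Hestenes and Higman \cite{HesHig71}. An $m$-homogeneous graph is $(m,n)$-regular for every $n$, and the basic problem is how much regularity is possible without homogeneity. For $m=2$, a conjecture of M.~Klin (cf.~\cite{FarKliMuz94}) predicts that some fixed $n$ forces $2$-homogeneity. For $m\ge5$ the problem is solved, as all $5$-isoregular graphs are homogeneous \cite{Cam80}.

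The most regular non rank $3$ graphs known come from generalized quadrangles of order $(q,q^2)$. S.~Reichard \cite{Rei15} showed that their point graphs satisfy the $7$-vertex condition. The main theorem of \cite{Pec21}, obtained with the help of a computer, says that every $3$-isoregular point graph of a partial quadrangle is $(3,7)$-regular. To our knowledge this is the strongest result of its kind. For other highly regular graphs we refer to \cite{PecPec19} and to the survey in \cite{BroIhrKan23}.

In this paper we strengthen Pech's theorem to a characterization. First we show, without a computer, that a fourth vertex may be fixed (cf.~Theorem~\ref{fourseven}). Three graphs on the fixed vertices have to be excepted, and for two of them the only missing information is whether the four vertices have a common neighbor. We call the resulting property \emph{almost $(4,7)$-regularity}. Our main result (cf.~Theorem~\ref{main}) is then:
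\begin{quote}\itshape
A primitive srg is almost $(4,7)$-regular if and only if it is a $3$-isoregular point graph of a partial quadrangle, the Schl\"afli graph, or the McLaughlin graph.
\end{quote}
Thus, up to two sporadic graphs, the hypothesis of Pech's theorem is necessary for the stronger conclusion. For this direction subgraphs of order $6$ suffice. None of the three exceptions can be dropped, and $7$ cannot be replaced by $8$ (cf.~Section~\ref{limits}).

The paper \cite{Pec21} ends with the question whether $(4,6)$-regularity implies $4$-homogeneity. We show that it does (cf.~Corollary~\ref{foursix}). This settles the case $m=4$ of the basic problem with the best possible value of $n$, although the $4$-isoregular graphs are still not classified (cf.~\cite{Cam26}).

The same two sporadic graphs occur in the classification of locally connected $4$-connected-homogeneous graphs by Devillers, Fawcett, Praeger, and Zhou \cite{DFPZ20}. That result, like Buczak's classification of the $4$-homogeneous graphs \cite{Buc80}, assumes symmetry and uses the classification of finite simple groups. Our necessity proof uses no group theory.

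\section{Preliminaries}
Graphs are finite and simple. An srg is \emph{primitive} if it and its complement are connected and not complete. All other srgs are disjoint unions of cliques of equal size or complements of these, and they are homogeneous. A graph is \emph{$m$-homogeneous} if all isomorphisms between its induced subgraphs of order at most $m$ extend to automorphisms.

For a set $S$ of vertices, $\val(S)$ denotes the number of common neighbors of $S$. A graph is \emph{$m$-isoregular} if, for $|S|\le m$, the number $\val(S)$ is determined by the subgraph induced by $S$. By inclusion and exclusion, this subgraph and the numbers $\val(S')$ for $S'\subseteq S$ always determine how many vertices outside $S$ have a prescribed neighborhood in $S$.

\subsection{Graph types and regularity conditions}
We use the language of \cite{Pec21}. A \emph{graph type} $\bbT=(\Delta,\Theta)$ of order $(m,n)$ consists of a graph $\Theta$ of order $n$ and an induced subgraph $\Delta$ of order $m$, its \emph{base graph}. We call the vertices of $\Theta$ outside $\Delta$ \emph{free}. Embeddings are always embeddings as induced subgraphs. Given an embedding $\kappa\colon\Delta\hookrightarrow\Gamma$, we write $\#(\Gamma,\bbT,\kappa)$ for the number of embeddings $\Theta\hookrightarrow\Gamma$ that extend $\kappa$. If this number is independent of $\kappa$, then $\Gamma$ is \emph{$\bbT$-regular}. If this holds for all types of order $(m',n')$ with $m'\le m$ and $n'\le n$, then $\Gamma$ is \emph{$(m,n)$-regular}.

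\begin{definition}
A graph is \emph{thin} if it is isomorphic to $4K_1$, $K_2+2K_1$, or $2K_2$. Equivalently, it has order $4$ and no vertex of valency greater than $1$. A \emph{thin quadruple} is a set of vertices that induces a thin graph.
\end{definition}

\begin{definition}
Let $n\ge5$. A graph $\Gamma$ is \emph{almost $(4,n)$-regular} if it is $(3,n)$-regular and if the following holds for every graph type $\bbT=(\Delta,\Theta)$ of order $(4,l)$ with $l\le n$:
\begin{enumerate}[label=R\arabic*.,ref=R\arabic*]
\item\label{R1} if $\Delta$ is not thin, then $\Gamma$ is $\bbT$-regular,
\item\label{R2} if $\Delta$ is $K_2+2K_1$ or $2K_2$, then $\#(\Gamma,\bbT,\kappa)$ depends only on $\val(\im\kappa)$.
\end{enumerate}
\end{definition}

\subsection{Partial quadrangles and extremal Smith graphs}
The following description of partial quadrangles is all that we need.
\begin{theorem}[P.~J.~Cameron \cite{Cam75}]\label{pq}
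An srg with $\mu>0$ is the point graph of a partial quadrangle if and only if it has no induced $K_4-e$.
\end{theorem}
In a generalized quadrangle $\GQ(q,q^2)$ with $q>1$, every \emph{triad} (three pairwise non-collinear points) has exactly $q+1$ \emph{centers} (common neighbors), and the point graph is $3$-isoregular (cf.~\cite{PayTha84,Rei15}).

\begin{theorem}[{J.~M.~J.~Buczak \cite{Buc80}, cf.~\cite[Theorem 8.21]{CamLin91}}]\label{buczak}
A primitive $4$-isoregular srg is the pentagon, the $3\times3$ grid, or else it or its complement has parameters
\begin{equation}\label{smith}
v=(2r+1)^2(2r^2+2r-1),\qquad k=2\mu,\qquad \mu=r^3(2r+3),
\end{equation}
and eigenvalues $k$, $r$, $-r^2(2r+3)$, for some integer $r\ge1$.
\end{theorem}
This theorem is purely combinatorial. Graphs of the last kind are called \emph{extremal Smith graphs}. For $r=1$ and $r=2$ they are unique up to complements \cite{Sei68,GoeSei75}. By the \emph{Schl\"afli graph} and the \emph{McLaughlin graph} we mean the srgs with parameters $(27,16,10,8)$ and $(275,112,30,56)$. The former is $4$-homogeneous. In the latter, every isomorphism between induced subgraphs of order at most $4$, other than $4K_1$, extends to an automorphism (cf.~\cite[Section 2]{Cam26}). Whether extremal Smith graphs with $r\ge3$ exist is open. It is the existence problem for tight spherical $5$-designs (cf.~\cite{Xu26} for recent progress).

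\section{Point graphs of partial quadrangles}
\subsection{Reduction to terminal types}
In a graph without induced $K_4-e$, call a maximal clique with at least two vertices a \emph{line}. Every edge lies on exactly one line, a vertex off a line has at most one neighbor on it, and the common neighbors of two non-adjacent vertices are pairwise non-adjacent.

\begin{definition}
A graph type $(\Delta,\Theta)$ is \emph{terminal} if $\Theta$ has no induced $K_4-e$ and the neighborhood of every free vertex contains a thin quadruple.
\end{definition}
The next lemma refines the vertex deletion argument of Reichard \cite{Rei15}, which is also an instance of Pech's type counting lemma.

\begin{lemma}\label{reduce}
Let $\Gamma$ be a $3$-isoregular graph without induced $K_4-e$, and let $\bbT=(\Delta,\Theta)$ be of order $(m,n)$. As a function of $\kappa$, the number $\#(\Gamma,\bbT,\kappa)$ is a linear combination of the numbers $\#(\Gamma,\bbT',\kappa)$, where $\bbT'$ runs through the terminal types with base graph $\Delta$ and at most $n$ vertices.
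\end{lemma}
\begin{proof}
We use induction on $n$ and, for fixed $n$, on the number of non-edges of $\Theta$. If $\Theta$ has an induced $K_4-e$, then the count is zero. So we may assume that it has none, and that the neighborhood $S$ of some free vertex $w$ contains no thin quadruple. As $S$ induces a disjoint union of cliques, either $|S|\le3$, or $S$ is a clique, or $S$ consists of a clique $K$ and an isolated vertex $z$.

All induced copies of $S$ in $\Gamma$ have the same number $a$ of common neighbors. For $|S|\le3$ this is $3$-isoregularity. A larger clique has $\lambda+2-|S|$ common neighbors. In the remaining case, the common neighbors are those of $z$ and any two vertices of $K$.

Let $\bbT^-=(\Delta,\Theta-w)$, and let $a'$ be the number of common neighbors of $S$ in $\Theta-w$. For $S\subseteq Y\subseteq V(\Theta-w)$, let $\bbT_Y$ arise from $\bbT$ by making $Y$ the neighborhood of $w$. Count the extensions of $\kappa$ to $\Theta-w$ together with a further vertex of $\Gamma$ that is adjacent to the whole image of $S$. This gives
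\[
(a-a')\cdot\#(\Gamma,\bbT^-,\kappa)=\#(\Gamma,\bbT,\kappa)+\sum_{Y\supsetneq S}\#(\Gamma,\bbT_Y,\kappa).
\]
The induction hypothesis applies to $\bbT^-$ and to all types in the sum.
\end{proof}

\begin{lemma}\label{terminal}
Let $(\Delta,\Theta)$ be a terminal type of order $(m,n)$ with $m\le4$ and $n\le7$. Then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Theta=\Delta$,
\item $\Delta$ is thin, and the free vertices are pairwise non-adjacent common neighbors of $V(\Delta)$,
\item $\Delta\cong4K_1$ and $n=7$.
\end{enumerate}
\end{lemma}
\begin{proof}
If no two free vertices are adjacent, then the neighborhood of each free vertex lies in $\Delta$, and (a) or (b) holds.

Let $u$ and $v$ be adjacent free vertices, and let $\ell$ be the line through them. A thin quadruple has at most two vertices on $\ell$. Hence every free vertex of $\ell$ has at least two neighbors off $\ell$, and at least three if $|\ell|=2$. Distinct vertices of $\ell$ have no common neighbor off $\ell$. Since $n\le7$, we conclude:
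\begin{itemize}
\item[$(*)$] $|\ell|=3$, the third vertex of $\ell$ is not free, each of $u$ and $v$ has exactly two neighbors off $\ell$, and these seven vertices make up $\Theta$.
\end{itemize}
Write $\ell=\{u,v,x\}$. Let $y,z$ be the remaining neighbors of $u$, and let $w,x'$ be those of $v$. As $m\le4$, one of these four vertices is free, say $w$. Now apply $(*)$ to $v$ and $w$. Their line is $\{v,w,x'\}$, the vertex $x'$ is not free, and $w$ is adjacent to $y$ and $z$. Being common neighbors of the non-adjacent vertices $u$ and $w$, the vertices $y$ and $z$ are not adjacent. So $\{u,y\}$ and $\{u,z\}$ are lines, and by $(*)$ neither $y$ nor $z$ is free. Thus $V(\Delta)=\{x,x',y,z\}$. Each of $x',y,z$ is adjacent to $u$ or $v$, and hence not to $x$. Both $y$ and $z$ are adjacent to $w$, and hence not to $x'$. This is case (c).
\end{proof}

\begin{theorem}\label{fourseven}
Every $3$-isoregular point graph $\Gamma$ of a partial quadrangle is almost $(4,7)$-regular.
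\end{theorem}
\begin{proof}
By Lemma~\ref{reduce} it suffices to consider terminal types of order $(m,n)$ with $m\le4$ and $n\le7$ whose base graph is not $4K_1$. In case (a) of Lemma~\ref{terminal} the count is $1$. In case (b) the base graph is thin, so the common neighbors of $\im\kappa$ are pairwise non-adjacent. If there are $j$ free vertices and $N=\val(\im\kappa)$, then the count is $N(N-1)\cdots(N-j+1)$.
\end{proof}
For these graphs the number $\val(\im\kappa)$ in \ref{R2} is $0$ or $1$, because the base graph has both an edge and a non-edge.

Pech deduced from his theorem that the second subconstituents of $\Gamma$ satisfy the $6$-vertex condition. Here, too, one more vertex may be fixed.
\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{fourseven}, and let $\Gamma_2(x)$ be the subgraph induced by the vertices at distance $2$ from a vertex $x$. Then $\Gamma_2(x)$ is regular for all types of order $(3,n)$, $n\le6$, with a connected base graph.
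\end{corollary}
\begin{proof}
Add to $\Delta$ and $\Theta$ an isolated vertex, to be mapped to $x$. The new base graph is not thin.
\end{proof}

\subsection{Limits of regularity}\label{limits}
\begin{example}
In the point graph of any $\GQ(q,q^2)$ with $q\ge3$, the function $\val$ is not constant on the copies of any of the three thin graphs.

Indeed, $2K_2$ can be placed on two concurrent lines and on two disjoint lines. In a copy of $K_2+2K_1$, the two isolated vertices can have equal or distinct neighbors on the line through the edge. For $4K_1$, fix a triad $T$, and put $i(w)=\val(T\cup\{w\})$ for the points $w\notin T$ without neighbors in $T$. Counting via centers and pairs of centers of $T$ gives
\[
\sum_w i(w)=(q+1)q(q^2-2)=\sum_w i(w)\bigl(i(w)-1\bigr).
\]
So a constant value would have to be $2$. But three centers of $T$ have $q-2$ common neighbors $w\notin T$, and these have $i(w)\ge3$.
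\end{example}

Reichard \cite{Rei15} found a $\GQ(5,25)$ that violates the $8$-vertex condition. This failure has a geometric reason. A triad of a $\GQ(q,q^2)$ is \emph{$3$-regular} if its $q+1$ centers have $q+1$ common neighbors. The quadrangle has \emph{Property \textup{(G)}} at a pair $(x,y)$ of collinear points if all triads through $x$ with center $y$ are $3$-regular.

\begin{proposition}\label{eight}
Let $\Pi$ be a $\GQ(q,q^2)$, $q>1$, with Property \textup{(G)} at some pair of points. If its point graph satisfies the $8$-vertex condition, then $\Pi$ is the classical quadrangle $Q(5,q)$.
\end{proposition}
\begin{proof}
Let $\Theta$ be the complete bipartite graph on $\{x_1,\dots,x_4\}$ and $\{y_1,\dots,y_4\}$ with the edge $x_4y_4$ removed. A triad $T$ with three given centers is $3$-regular if and only if each of the $q+1$ common neighbors of these three is adjacent to all centers of $T$. So $T$ fails to be $3$-regular precisely if it is the image of $\{x_1,x_2,x_3\}$ under an embedding of $\Theta$. By Property (G), some embedding of the edge $x_1y_1$ has no extension to $\Theta$. By the $8$-vertex condition, none has. Hence all triads are $3$-regular, and by a theorem of J.~A.~Thas \cite[5.3.3]{PayTha84} this characterizes $Q(5,q)$.
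\end{proof}
The hypothesis holds for the Tits quadrangles $T_3(O)$ (cf.~\cite{PayTha84}) and for the duals of all flock quadrangles \cite{Pay89}. The non-classical ones among them give infinitely many almost $(4,7)$-regular graphs that are not even $(2,8)$-regular.

\section{A criterion for \texorpdfstring{$4$}{4}-isoregularity}
We turn to the converse of Theorem~\ref{fourseven}. Its first step is a block matrix computation in the spirit of \cite{CGS78}.

Let $\Gamma$ be $3$-isoregular, and let $x\ne y$ be vertices. Split the other vertices into classes $C_0,C_1,C_2,C_3$, according to whether they are adjacent to both, to $x$ only, to $y$ only, or to neither. Let $A_{ij}$ be the $C_i\times C_j$ block of the adjacency matrix, and let $J$ denote all-one matrices. The sizes of the classes and the row and column sums of the $A_{ij}$ are constants that depend only on whether $x$ and $y$ are adjacent. For $i\ne j$, let $B_{ij}$ be obtained from $A_{ij}$ by subtracting the multiple of $J$ that makes all row and column sums zero.

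\begin{lemma}\label{blocks}
Let $(x,y)$ run either through all adjacent pairs or through all non-adjacent pairs. Suppose that $B_{01}\ne0$, and that $\val\{x,y,z,w\}$ is determined by the adjacencies among $x,y,z,w$ whenever $z$ and $w$ lie in different classes. Then the same is true for distinct $z,w\in C_3$.
\end{lemma}
\begin{proof}
We may assume $C_3\neq\emptyset$. For pairwise distinct $i,j,l$, the assumption shows that $A_{ij}A_{jl}$ is a linear combination of $A_{il}$ and $J$. Hence
\begin{equation}\label{prod}
B_{ij}B_{jl}\in\mathbb{R}\,B_{il}.
\end{equation}
Let $i\in\{0,3\}$. The $(z,w)$-entry of $A_{i0}A_{0i}+A_{i1}A_{1i}$ counts the common neighbors of $x,z,w$ other than $y$. By $3$-isoregularity it depends only on whether $z$ and $w$ are equal, adjacent, or non-adjacent, and it does not change when $x$ and $y$ are interchanged. Therefore
\begin{equation}\label{symm}
B_{01}B_{10}=B_{02}B_{20},\qquad B_{31}B_{13}=B_{32}B_{23},
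\end{equation}
and $F:=B_{30}B_{03}+B_{31}B_{13}$ is a linear combination of $I$, $A_{33}$, and $J$ whose coefficients do not depend on $(x,y)$.

We claim that $B_{30}B_{03}$ is a multiple of $F$. This is clear if $B_{13}=0$, so let $B_{13}\ne0$. Real matrices with $XX^\top=YY^\top\ne0$ satisfy $X^\top Y\ne0$. Thus \eqref{symm} shows that $B_{10}B_{02}$ and $B_{13}B_{32}$ are non-zero. By \eqref{prod} both are multiples of $B_{12}$, so that
\[
B_{20}B_{01}B_{13}B_{32}=(B_{10}B_{02})^\top(B_{13}B_{32})\ne0.
\]
In particular, $B_{01}B_{13}=\alpha B_{03}\ne0$ for some $\alpha$. Writing $B_{30}B_{01}=\beta B_{31}$, we obtain
\[
0\ne\alpha B_{30}B_{03}=B_{30}B_{01}B_{13}=\beta B_{31}B_{13}.
\]
So the two positive semidefinite summands of $F$ are positive multiples of each other, and the claim follows.

If $F\ne0$, the factor is $\tr(B_{30}B_{03})/\tr F$, which does not depend on $(x,y)$. Consequently $A_{30}A_{03}$ is a fixed linear combination of $I$, $A_{33}$, and $J$. Its $(z,w)$-entry is $\val\{x,y,z,w\}$.
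\end{proof}

\begin{proposition}\label{fouriso}
Let $\Gamma$ be a primitive $3$-isoregular srg with an induced $K_4-e$. Suppose that for quadruples $S$ that are not thin, $\val(S)$ is determined by the subgraph induced by $S$. Then $\Gamma$ is $4$-isoregular.
\end{proposition}
\begin{proof}
Let $\nu$ be the number of common neighbors of an induced path on three vertices. The induced $K_4-e$ gives $\nu>0$. The neighbors of a vertex $x$ induce a non-complete srg $\Gamma_1(x)$ of valency $\lambda$, in which non-adjacent vertices have $\nu$ common neighbors. So $\Gamma_1(x)$ is connected.

Suppose that $\nu=\lambda$, and let $y\neq x$ be non-adjacent to $x$. If $u$ is adjacent to $x$ and $y$, then all $\lambda$ common neighbors of $x$ and $u$ are adjacent to $y$. As $\Gamma_1(x)$ is connected, this gives $\mu=k$, contrary to primitivity. Thus $0<\nu<\lambda$, and $\Gamma_1(x)$ is primitive.

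It follows that $B_{01}\ne0$ for all $x\ne y$. Indeed, if $x$ and $y$ are adjacent, then $C_1\ne\emptyset$ and each vertex of $C_1$ is adjacent to $\nu$ of the $\lambda$ vertices of $C_0$. Otherwise $C_0$ and $C_1$ are non-empty and partition $\Gamma_1(x)$, so by primitivity there are both edges and non-edges between them.

If $x$ and $y$ are adjacent, then $\{x,y,z,w\}$ is thin only for $z,w\in C_3$. So Lemma~\ref{blocks} applies to adjacent pairs, and $\val(S)$ is determined for all quadruples that contain an edge. Now the lemma applies to non-adjacent pairs as well, and this covers $4K_1$.
\end{proof}

\section{Regularity of extremal Smith graphs}
In this section $\Gamma$ is an extremal Smith graph. Put $b=-(2r+1)$ if $\Gamma$ has the parameters \eqref{smith}, and $b=2r+1$ if its complement has them. The Schl\"afli graph has $b=3$, and the McLaughlin graph has $b=-5$.

\begin{proposition}\label{extremal}
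Suppose that $\Gamma$ is regular for all types of order $(4,n)$, $n\le6$, whose base graph has an edge. Then $b\in\{-5,-3,3\}$.
\end{proposition}
For the rest of the section we assume that $b\ge5$ or $b\le-7$. We use the classical passage from $\Gamma$ to equiangular lines (cf.~\cite{DGS77}) and a Norton algebra (cf.~\cite{CGS78b}) attached to an edge.

\subsection{The algebra of an edge}
Put $c=(b^2-1)/2$, $d=b^2-2$, and $\Omega=V(\Gamma)\cup\{\infty\}$. Then $|\Omega|=cd=d(d+1)/2$. Let $M$ be the $\Omega\times\Omega$ matrix with diagonal entries $b$, with off-diagonal entry $1$ at adjacent pairs and at pairs containing $\infty$, and with entry $-1$ elsewhere. By the data in Theorem~\ref{buczak}, $M$ has the eigenvalues $0$ and $bc$, and its trace shows that it has rank $d$. So we may regard $\Omega$ as a spanning set with Gram matrix $M$ in a $d$-dimensional real vector space with a symmetric bilinear form. The form is positive definite if $b>0$ and negative definite if $b<0$.

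Write $p\otimes p$ for the operator $p'\mapsto\ip{p}{p'}p$. For every self-adjoint operator $Q$ we have
\begin{equation}\label{design}
\sum_{u\in\Omega}u\otimes u=bc\,I,\qquad
\sum_{u\in\Omega}\ip{Qu}{u}\,u\otimes u=c\bigl(2Q+(\tr Q)I\bigr).
\end{equation}
The first identity expresses $M^2=bcM$. For $Q=w\otimes w$ with $w\in\Omega$, the second follows from the first. These $d(d+1)/2$ operators have the non-singular Gram matrix $2cI+J$ under the trace form, so they span all self-adjoint operators. Equivalently,
\begin{equation}\label{fourth}
\sum_{u\in\Omega}\prod_{i=1}^4\ip{u}{p_i}=c\bigl(\ip{p_1}{p_2}\ip{p_3}{p_4}+\ip{p_1}{p_3}\ip{p_2}{p_4}+\ip{p_1}{p_4}\ip{p_2}{p_3}\bigr).
\end{equation}

Fix an edge $x_1x_2$ of $\Gamma$, with classes $C_0,\dots,C_3$ as in the previous section, and put $x_3=\infty$. Replace the vectors in $C_1$ and $C_2$ by their negatives. This does not affect \eqref{design} and \eqref{fourth}. Now the triple $(\ip{u}{x_1},\ip{u}{x_2},\ip{u}{x_3})$ equals $(1,1,1)$ on $C_0$, and on $C_1,C_2,C_3$ it runs through the three permutations of $(1,-1,-1)$.

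Let $U=\{x_1,x_2,x_3\}^\perp$, of dimension $f=b^2-5$, and let $\bar u$ be the orthogonal projection of $u$ to $U$. The vector $u-\bar u$ is constant on each class. The Gram matrix of $x_1,x_2,x_3$ has the inverse $(I-\eta J)/(b-1)$, where $\eta=1/(b+2)$. From this we get $\ip{\bar u}{\bar u}=\rho_i$ for $u\in C_i$, where
\[
\rho_0=\frac{(b-1)(b+3)}{b+2},\qquad \rho_1=\rho_2=\rho_3=\frac{(b+1)(b^2-5)}{(b-1)(b+2)}.
\]
Similarly, for $u\in C_0$ and $w\in C_1\cup C_2\cup C_3$ we get $\ip{\bar u}{\bar w}=\ip{u}{w}+\eta$, and hence
\begin{equation}\label{square}
\ip{\bar u}{\bar w}^2=2\eta\ip{\bar u}{\bar w}+1-\eta^2.
\end{equation}

\begin{lemma}\label{moments}
Put $\theta_0=(b+3)c/4$ and $\theta_1=\theta_2=\theta_3=(b-1)c/4$. Then $\sum_{u\in C_i}\bar u=0$, and $\sum_{u\in C_i}\bar u\otimes\bar u=\theta_iI$ on $U$. Moreover, for $p\in U$ the operator
\[
L_p:=\sum_{u\in C_i}\ip{\bar u}{p}\,\bar u\otimes\bar u
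\]
on $U$ does not depend on $i$.
\end{lemma}
\begin{proof}
On the union of the classes, the functions $s_j(u)=\ip{u}{x_j}$ satisfy $s_1s_2s_3=1$. The class with signs $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ has the indicator function $\frac14(1+\sum_j\varepsilon_js_j)$. Let $p\in U$. The vectors $x_j$ contribute nothing to sums with a factor $\ip{u}{p}$, so \eqref{design} and \eqref{fourth} give
\begin{align*}
\sum\ip up&=\sum s_1s_2s_3\ip up=0, & \sum s_1\ip up&=0,\\
\sum\ip up^2&=bc\ip pp, & \sum s_1\ip up^2&=\sum s_2s_3\ip up^2=c\ip pp,
\end{align*}
and $\sum s_1\ip up^3=0$. The same holds for $s_2$ and $s_3$. All claims follow by polarization.
\end{proof}

Define $p*p'=L_pp'$. Then $\ip{p*p'}{p''}$ is symmetric in its three arguments. We also need the operators $N_i(p)=\sum_{u\in C_i}\ip{\bar u}{p}^2\,\bar u\otimes\bar u$ on $U$. By \eqref{design},
\begin{equation}\label{sumN}
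\sum_{i=0}^3N_i(p)=c\bigl(\ip ppI+2\,p\otimes p\bigr).
\end{equation}
From \eqref{square} and Lemma~\ref{moments} we obtain
\begin{align}
N_i(\bar y)&=2\eta L_{\bar y}+(1-\eta^2)\theta_1I &&(y\in C_0,\ i\ne0),\label{Ny}\\
\bar y*\bar y&=\omega_i\,\bar y &&(y\in C_i),\notag
\end{align}
where $\omega_0=2\eta\theta_1$ and $\omega_1=\omega_2=\omega_3=2\eta\theta_0$. Put $\sigma=2\eta\theta_0\theta_1=\omega_i\theta_i$. Then
\begin{equation}\label{traces}
\tr L_p=\rho_0\sum_{u\in C_0}\ip{\bar u}p=0,\qquad
\tr L_p^2=\sum_{u\in C_0}\ip{\bar u}{p}\ip{\bar u*\bar u}{p}=\sigma\ip pp .
\end{equation}
Finally we note that
\begin{equation}\label{ratios}
\frac{\sigma\rho_0}{\omega_0^2}=\frac{(b+3)^2}{2},\qquad
\frac{\sigma\rho_1}{\omega_1^2}=\frac{(b+1)(b^2-5)}{2(b+3)}.
\end{equation}

\subsection{Graph types of order \texorpdfstring{$(4,6)$}{(4,6)}}
\begin{lemma}\label{dichotomy}
Under the hypothesis of Proposition~\ref{extremal}, one of the following identities holds for all $p\in U$:
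\begin{enumerate}[label=\textup{(\Alph*)}]
\item $L_p^2-L_{p*p}=\dfrac{\sigma}{f-1}\bigl(\ip ppI-p\otimes p\bigr)$,
\item $2L_p^2+L_{p*p}=2\sum_i\zeta_iN_i(p)$, with real constants $\zeta_0,\dots,\zeta_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R(p,p')=\ip{p*p'}{p*p'}$ and $P(p,p')=\ip{p*p}{p'*p'}$. For distinct $y\in C_i$ and $z\in C_j$ we have
\[
R(\bar y,\bar z)=\sum_{u,w\in C_0}\ip{\bar u}{\bar y}\ip{\bar u}{\bar z}\ip{\bar w}{\bar y}\ip{\bar w}{\bar z}\ip{\bar u}{\bar w}.
\]
Each summand is determined by the equalities and adjacencies among $x_1,x_2,y,z,u,w$. So the sum is a linear combination of counts of types with at most six vertices over the fixed vertices $x_1,x_2,y,z$. By hypothesis it depends only on $i$, $j$, and on whether $y$ and $z$ are adjacent. Also, $R(\bar y,\bar y)=\omega_i^2\rho_i$. Hence there are constants with
\[
R(\bar y,\bar z)=\alpha_{ij}+\beta_{ij}\ip{\bar y}{\bar z}+\gamma_i\delta_{yz}\qquad(y\in C_i,\ z\in C_j),
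\]
where $\delta_{yz}$ is the Kronecker symbol.

Multiply this by $\ip{\bar y}{p}^2\ip{\bar z}{p'}^2$ and sum over all $y$ and $z$. In each of its arguments $R$ is a quadratic form, whose trace is given by \eqref{traces}. So by \eqref{design} the left side becomes $4c^2R(p,p')$ plus a constant multiple of $\ip pp\ip{p'}{p'}$. The right side is evaluated by Lemma~\ref{moments}. We find constants $\alpha,\beta,\zeta_i$ such that, for all $p,p'\in U$,
\begin{equation}\label{star}
R(p,p')=\alpha\ip pp\ip{p'}{p'}+\beta P(p,p')+\sum_i\zeta_i\ip{N_i(p)p'}{p'}.
\end{equation}
Polarize \eqref{star} in $p$ and in $p'$, and substitute $(p,p')$ for both pairs of arguments. The last sum comes from a symmetric $4$-linear form, so it is unchanged, and we get
\[
\tfrac12\bigl(P(p,p')+R(p,p')\bigr)=\alpha\ip p{p'}^2+\beta R(p,p')+\sum_i\zeta_i\ip{N_i(p)p'}{p'}.
\]
Subtracting this from \eqref{star} and reading both sides as quadratic forms in $p'$ yields
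\[
(2\beta+1)(L_p^2-L_{p*p})=2\alpha\bigl(\ip ppI-p\otimes p\bigr).
\]
If $\beta\ne-\frac12$, this is (A), the constant being found by taking traces. If $\beta=-\frac12$, then $\alpha=0$, and \eqref{star} is (B).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extremal}]
We show that both identities are impossible for odd $b$ with $b\ge5$ or $b\le-7$.

\emph{Case} (A). Take $y\in C_1$, and let $G$ be the restriction of $2\omega_1^{-1}L_{\bar y}-I$ to $U\cap\bar y^\perp$. By (A) and \eqref{ratios} we have $G^2=DI$, where
\[
D=1+\frac{4\sigma\rho_1}{(f-1)\omega_1^2}=\frac{(b+2)^2(3b-7)}{(b^2-6)(b+3)}.
\]
So $\tr G$ is an integer multiple of $\sqrt D$. On the other hand, $\tr G=-2-(f-1)=4-b^2$. Hence
\[
(b-2)^2\cdot\frac{(b^2-6)(b+3)}{3b-7}
\]
is the square of an integer. As $3^5(b-2)^2(b^2-6)(b+3)\equiv-80\pmod{3b-7}$, the number $3b-7$ divides $80$. This leaves $b=-11,5,9,29$. The fraction then equals $23$, $19$, $45$, $334$, respectively, and none of these is a square.

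\emph{Case} (B). Take $y\in C_0$, and write $L=L_{\bar y}$ and $\theta=\theta_1=(b-1)^2(b+1)/8$. Note that $\theta$ is an integer. By (B), \eqref{sumN}, and \eqref{Ny}, there are real numbers $\xi$ and $g$ with
\begin{equation}\label{quadratic}
2L^2+\omega_0L=\xi\,(\rho_0I+2\,\bar y\otimes\bar y)+g\bigl(2\eta L+(1-\eta^2)\theta I\bigr).
\end{equation}
We first apply \eqref{quadratic} to $\bar y$, and then take its trace. Using $\omega_0=2\eta\theta$, \eqref{traces}, and \eqref{ratios}, and putting $\xi'=\xi\rho_0(b+2)^2/\theta$, we obtain
\begin{align*}
12\,\theta&=3\xi'+(b^2+4b+7)\,g,\\
4(b+3)^2\theta&=(b^2-3)\xi'+(b+1)(b+3)(b^2-5)\,g.
\end{align*}
Eliminating $\xi'$ and cancelling $2(b+2)$ gives
\begin{equation}\label{gvalue}
\varphi(b)\,g=36\,\theta,\qquad\text{where }\varphi(b)=b^3+2b^2-9b-6.
\end{equation}
In particular, $g$ is rational.

Next we show that $g$ is an integer. On $U\cap\bar y^\perp$ the operators $L$ and $L^2$ have the traces $-\omega_0$ and $\sigma\rho_0-\omega_0^2$. If $L$ were scalar there, then $\sigma\rho_0/\omega_0^2=f/(f-1)$, whereas this ratio is an integer by \eqref{ratios}. So by \eqref{quadratic}, $L$ has exactly two eigenvalues $l,l'$ on this space, and $l+l'=\eta(g-\theta)$.

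Let $H$ be the sum of the operators $u\otimes u$ over all $u\in C_1$ with $\ip uy=1$. Its non-zero eigenvalues are eigenvalues of the integral Gram matrix of these vectors, so they are algebraic integers. For $p\in U\cap\bar y^\perp$, Lemma~\ref{moments} and the fact that $u-\bar u$ is constant on $C_1$ give
\[
2Hp=\sum_{u\in C_1}\bigl(1-\eta+\ip{\bar u}{\bar y}\bigr)\ip{\bar u}{p}\,u=(1-\eta)\theta\,p+Lp.
\]
Thus $H$ has eigenvalues $h,h'$ with $2(h+h')=2(1-\eta)\theta+\eta(g-\theta)$. In other words,
\[
g=2(b+2)(h+h')-(2b+1)\theta.
\]
So the rational number $g$ is an algebraic integer, and hence an integer.

By \eqref{gvalue}, $\varphi(b)$ divides $9(b-1)^2(b+1)$. Since $\varphi(b)\equiv-12\pmod{b-1}$ and $\varphi(b)\equiv4\pmod{b+1}$, it divides $9\cdot12^2\cdot4=2^6\cdot3^4$. As $b$ is odd, $\varphi(b)\equiv4\pmod8$, and so $\varphi(b)$ divides $324$. But $\varphi(5)=124$, $\varphi(-7)=-188$, and $|\varphi(b)|\ge372$ for $b\ge7$ and for $b\le-9$. This is a contradiction.
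\end{proof}

\section{Classification of almost \texorpdfstring{$(4,7)$}{(4,7)}-regular graphs}
\begin{theorem}\label{main}
For a primitive srg $\Gamma$ the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Gamma$ is almost $(4,7)$-regular,
\item $\Gamma$ is almost $(4,6)$-regular,
\item $\Gamma$ is a $3$-isoregular point graph of a partial quadrangle, the Schl\"afli graph, or the McLaughlin graph.
\end{enumerate}
\end{theorem}
\begin{proof}
``(3)$\Rightarrow$(1):'' For partial quadrangles this is Theorem~\ref{fourseven}. For the other two graphs it follows from the homogeneity properties recalled after Theorem~\ref{buczak}.

``(1)$\Rightarrow$(2):'' This holds by definition.

``(2)$\Rightarrow$(3):'' The graph $\Gamma$ is $3$-isoregular. By Theorem~\ref{pq} we may assume that it has an induced $K_4-e$. By \ref{R1} and Proposition~\ref{fouriso} it is $4$-isoregular. The pentagon and the $3\times3$ grid have no induced $K_4-e$, so $\Gamma$ is an extremal Smith graph by Theorem~\ref{buczak}. Since $\Gamma$ is $4$-isoregular, \ref{R1} and \ref{R2} together give the hypothesis of Proposition~\ref{extremal}. Hence $b\in\{-5,-3,3\}$. For $b=-3$ we have $\lambda=1$, which excludes $K_4-e$. So $\Gamma$ is the McLaughlin graph or the Schl\"afli graph.
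\end{proof}

\begin{corollary}\label{foursix}
A graph is $(4,6)$-regular if and only if it is $4$-homogeneous. Up to complements, these graphs are the disjoint unions of cliques of equal size, the pentagon, the $3\times3$ grid, and the Schl\"afli graph.
\end{corollary}
\begin{proof}
The listed graphs are $4$-homogeneous, and $4$-homogeneous graphs are $(4,6)$-regular. Let $\Gamma$ be $(4,6)$-regular. It is $4$-isoregular, so by Theorem~\ref{buczak} we may assume that it is an extremal Smith graph. Its complement is $(4,6)$-regular too, so we may assume $b>0$. Proposition~\ref{extremal} gives $b=3$.
\end{proof}

\begin{remark}
The number $6$ is optimal, since the McLaughlin graph is $(4,5)$-regular. That this graph is not $(4,6)$-regular was observed by computer in \cite{Pec21}. Corollary~\ref{foursix} also classifies the finite $4$-homogeneous graphs without the classification of finite simple groups.
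\end{remark}

\section{Concluding remarks}
Our results do not decide Klin's conjecture, nor Pech's analogous question for $(3,t)$-regular graphs. In both cases $8$ remains the best known lower bound for the threshold.

Proposition~\ref{eight} shows that neither the quadrangles $T_3(O)$ nor the duals of flock quadrangles can raise this bound. We were not able to remove Property (G) from its hypothesis. So the following question remains open: is $Q(5,q)$ the only $\GQ(q,q^2)$, $q>1$, whose point graph satisfies the $8$-vertex condition, or at least the only one whose point graph is $(3,8)$-regular?

\end{document}
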